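# The Poincaré–Birkhoff–Witt problem for Hom-Lie algebras: counterexamples and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the conjecture that every Hom-Lie algebra embeds in its enveloping Hom-associative algebra. It fails in dimension two, and for generic $q$ the $q$-deformed Witt and Virasoro algebras have zero enveloping algebra. Our main theorem shows that no effective criterion can replace the conjecture: embeddability is undecidable, even for finite-dimensional nilpotent multiplicative Hom-Lie algebras. Ado's theorem also fails, even among embeddable algebras. On the positive side, we solve the embedding and Ado problems for finite-dimensional multiplicative algebras with $\ker\alpha=\ker\alpha^2$ in characteristic zero, and we prove that free multiplicative Hom-Lie algebras embed.

## 1. Introduction

Let $\Bbbk$ be a field. A *Hom-Lie algebra* is a vector space $L$ with an alternating bracket and a linear map $\alpha$ such that
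$$[\alpha x,[y,z]]+[\alpha y,[z,x]]+[\alpha z,[x,y]]=0 .$$
A *Hom-associative algebra* is a vector space $A$ with a bilinear product and a linear map $\alpha$ such that
$$\alpha x\cdot(yz)=(xy)\cdot\alpha z. \tag{H}$$
Here $\alpha x$ means $\alpha(x)$. Morphisms commute with $\alpha$, and subalgebras and ideals are $\alpha$-stable. An algebra is *multiplicative* if $\alpha$ preserves its product. It is *regular* if, in addition, $\alpha$ is bijective.

Hom-Lie algebras were introduced by Hartwig, Larsson and Silvestrov [HLS, LS] to describe deformations of the Witt and Virasoro algebras. In those papers the twisting map is written as the identity plus an endomorphism.

The commutator turns a Hom-associative algebra $A$ into a Hom-Lie algebra $A^-$ [MS1]. Yau [Y1] constructed the left adjoint $U$ of this functor. There is a corresponding functor $U_m$ between the multiplicative categories [LMT]. Call $L$ *special* if it embeds in some $A^-$, equivalently if $L\to U(L)$ is injective. Call $L$ *m-special* if $A$ can be chosen multiplicative.

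### What was known

Makhlouf and Silvestrov [MS2] singled out the theory of these enveloping algebras as an important problem. Hellström, Makhlouf and Silvestrov [HMS] conjectured that every Hom-Lie algebra is special; see also the introductions of [GZZ] and [MZ]. This is the weakest form of a Poincaré–Birkhoff–Witt (PBW) theorem. The best previous results concern regular algebras.

* Guo, Zhang and Zheng [GZZ] proved PBW for multiplicative algebras with $\alpha^2=\mathrm{id}$.
* Bai, Chen and Zhang treated regular algebras with triangularizable $\alpha$ (see [JKL]). Jiang, Kang and Lü [JKL] treat all regular algebras in characteristic zero.
* Makhlouf and Zusmanovich [MZ] proved an Ado theorem. Over an algebraically closed field of characteristic zero, every finite-dimensional nilpotent regular Hom-Lie algebra embeds in a finite-dimensional Hom-associative algebra. They posed the problem of removing these hypotheses.

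### What is new

Let $\Bbbk$ have characteristic zero, let $q\in\Bbbk^\times$ not be a root of unity, and put $\{n\}=(q^n-1)/(q-1)$. The $q$-Virasoro algebra $\mathrm{Vir}_q$ of [HLS] has a basis consisting of $d_n$ $(n\in\mathbb Z)$ and a central element $\mathbf c$, with
$$[d_n,d_m]=(\{n\}-\{m\})d_{n+m}+\delta_{n+m,0}\,\omega_n\mathbf c,\qquad \alpha d_n=(1+q^n)d_n .$$
Here $\omega_n$ is a nonzero multiple of $\{n-1\}\{n\}\{n+1\}$. The quotient by $\Bbbk\mathbf c$ is the $q$-Witt algebra $W_q$ of [LS, Theorem 3].

**Theorem A (the conjecture is false).**

1. Over any field, the multiplicative Hom-Lie algebra with basis $h,k$ and with $[h,k]=k$, $\alpha h=h$, $\alpha k=0$ is not special.
2. $U(W_q)=0$ and $U(\mathrm{Vir}_q)=0$.
3. In characteristic zero, the free Hom-Lie algebra on four generators is not special.

One might hope to repair the conjecture by listing the obstructions. The main theorem rules this out.

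**Theorem B (undecidability).** Let $\Bbbk$ be any field.

1. No algorithm decides whether a finite-dimensional Hom-Lie algebra, given by structure constants in the prime field, is special. This remains true for multiplicative algebras that are nilpotent of class at most $10$ and satisfy $\alpha^9=\alpha^{10}$. The same holds with "m-special" in place of "special".
2. There is a finite-dimensional nilpotent m-special Hom-Lie algebra $L$, defined over the prime field, such that both $U(L)$ and $U_m(L)$ have unsolvable word problem.

Thus even when $L$ embeds, its enveloping algebra may have no basis in which expressions can be effectively expanded. Moreover, over $\mathbb C$ no finite list of identities and quasi-identities with rational coefficients characterizes the finite-dimensional special algebras, since such a list could be tested by quantifier elimination.

**Theorem C (failure of Ado's theorem).** In characteristic zero there is a $24$-dimensional nilpotent m-special Hom-Lie algebra that embeds in no finite-dimensional Hom-associative algebra.

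There are also two positive results. The first covers all finite-dimensional multiplicative algebras with $\alpha$ invertible or diagonalizable. In particular, it removes nilpotency and algebraic closedness from the theorem of [MZ].

**Theorem D.** Let $L$ be a finite-dimensional multiplicative Hom-Lie algebra in characteristic zero with $\ker\alpha=\ker\alpha^2$. The following are equivalent.

1. $L$ is special.
2. $[\alpha L,[\alpha L,[\alpha L,\ker\alpha]]]=0$.
3. $L$ embeds in a finite-dimensional multiplicative Hom-associative algebra.

**Theorem E.** Over any field, every free multiplicative Hom-Lie algebra is m-special and has an explicit basis of Hall type.

### The idea behind Theorems B and C

We use algebras in which $\alpha$ fixes a Lie subalgebra $\mathfrak g$. The rest of the algebra is divided into finitely many levels, and each application of $\alpha$ or of a bracket moves an element up one level. Such an algebra records only a finite piece of a $\mathfrak g$-module. In a Hom-associative algebra, however, one can multiply by an arbitrarily long word in $\mathfrak g$ while moving up only one level. The enveloping algebra therefore detects consequences of unbounded length, including the runs of a Minsky machine.

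Encoding Minsky machines in solvable Lie algebras is a technique of Kharlampovich and Sapir [Kh, KS]. The new ingredient is the calculus of Section 3, which lets a finite-dimensional algebra carry the whole computation.

## 2. Two identities and the proof of Theorem A

Let $A$ be any Hom-associative algebra. Consequences of (H) such as the next one are studied systematically in [HMS].

**Lemma 2.1.** For $u,v,z,w\in A$ we have $\alpha(uv)\cdot(\alpha z\cdot\alpha w)=(\alpha u\cdot\alpha v)\cdot\alpha(zw)$.

*Proof.* Apply (H) five times:
$$\begin{aligned}
\alpha(uv)(\alpha z\cdot\alpha w)&=((uv)\cdot\alpha z)\,\alpha^2w=(\alpha u\cdot(vz))\,\alpha^2w=\alpha^2u\,((vz)\cdot\alpha w)\\
&=\alpha^2u\,(\alpha v\cdot(zw))=(\alpha u\cdot\alpha v)\,\alpha(zw).\qquad\square
\end{aligned}$$

**Lemma 2.2.** If $\alpha k=0$, then $[\alpha^2z,[\alpha x,[y,k]]]=0$ for all $x,y,z\in A$.

*Proof.* By (H), $\alpha u\cdot(vk)=0=(kv)\cdot\alpha u$ for all $u,v$. Put $m(x,y)=\alpha x\cdot(ky)=(xk)\cdot\alpha y$. Then
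$$[\alpha x,[y,k]]=-m(x,y)-m(y,x).$$
Finally,
$$\alpha^2z\cdot m(x,y)=(\alpha z\cdot(xk))\,\alpha^2y=0,\qquad m(x,y)\cdot\alpha^2z=\alpha^2x\,((ky)\cdot\alpha z)=0.\qquad\square$$

*Proof of Theorem A.* (1) The Hom-Jacobi expression is alternating and trilinear, so it vanishes in dimension two. Multiplicativity holds because $\alpha[h,k]=0=[\alpha h,\alpha k]$. By Lemma 2.2, the element $k=[h,[h,[h,k]]]$ maps to zero in every $A^-$.

(2) Antisymmetrizing Lemma 2.1 in $u,v$ and in $z,w$ gives
$$\alpha[u,v]\cdot[\alpha z,\alpha w]=[\alpha u,\alpha v]\cdot\alpha[z,w]. \tag{2.1}$$
Consider a morphism $\mathrm{Vir}_q\to A^-$, and use the same letters for the images. Put $\lambda_n=1+q^n\neq0$.

Fix nonzero integers $N,M$. Write $N=i+j$ and $M=k+l$, with all four summands nonzero, $i\ne j$ and $k\neq l$. Applying (2.1) to $d_i,d_j,d_k,d_l$ and cancelling a nonzero scalar gives
$$(\lambda_N\lambda_k\lambda_l-\lambda_i\lambda_j\lambda_M)\,d_Nd_M=0 .$$
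As $i$ varies, $\lambda_i\lambda_j=\lambda_N+q^i+q^{N-i}$ takes infinitely many values. So the coefficient can be made nonzero, and $d_Nd_M=0$.

Hence $[d_N,d_M]=0$ in $A$ for all nonzero $N,M$. The pair $(2n,-n)$ gives $d_n=0$ for $n\ne0$. The pair $(1,-1)$ gives $d_0=0$, and $(2,-2)$ then gives $\mathbf c=0$. Thus every morphism from $\mathrm{Vir}_q$, or from its quotient $W_q$, to any $A^-$ is zero.

(3) Exchange the pairs $(u,v)$ and $(z,w)$ in (2.1), and combine the result with (2.1). Every special algebra therefore satisfies
$$[\alpha[u,v],[\alpha z,\alpha w]]=[[\alpha u,\alpha v],\alpha[z,w]].$$
The computation in (2), with $N\ne M$, shows that this identity fails in $W_2$. So it fails in the free algebra. $\square$

## 3. Long words at bounded cost

Let $A$ be a Hom-associative algebra, not necessarily multiplicative. Let $x_1,\dots,x_r\in A$ be fixed by $\alpha$. For a nonempty word in letters $t_1,\dots,t_r$, put
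$$\overline{t_{i_1}t_{i_2}\cdots t_{i_n}}=x_{i_1}(x_{i_2}(\cdots x_{i_n})),$$
and extend linearly to the free nonunital associative algebra.

**Lemma 3.1.** We have $\overline{t_if}=x_i\bar f$ and $\overline{ft_i}=\bar fx_i$. Hence the kernel of $f\mapsto\bar f$ is a two-sided ideal.

*Proof.* The first formula is the definition. The second follows by induction on length, because (H) gives $x_j(ax_i)=(x_ja)x_i$ for all $a\in A$. $\square$

For the rest of this section, let $L\subseteq A^-$ be a *multiplicative* Hom-Lie subalgebra, and put
$$D=\alpha[L,L].$$
This subspace is closed under $\alpha$ and under brackets. Assume that the $\alpha$-fixed elements $x_i$ lie in $D$ and satisfy $[x_i,x_j]=0$. By Lemma 3.1, $\bar f$ is then defined for $f$ in the augmentation ideal $P^+$ of the commutative polynomial ring $P=\Bbbk[t_1,\dots,t_r]$.

**Lemma 3.2.** For $f\in P^+$ and $m\in D$ we have $\alpha\bar f\cdot m=\bar fm$ and $m\cdot\alpha\bar f=m\bar f$.

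*Proof.* Let $N=\{a\in A: aD=Da=0\}$. In Lemma 2.1, take $z,w\in L$ and antisymmetrize in them. Since $[\alpha z,\alpha w]=\alpha[z,w]$, we get
$$(\alpha(uv)-\alpha u\cdot\alpha v)D=0\qquad(u,v\in A).$$
Doing the same with the pair $u,v$ gives annihilation on the other side. So $\alpha(uv)\equiv\alpha u\cdot\alpha v \pmod N$ for all $u,v\in A$.

We show by induction on the degree of a monomial $f$ that $\alpha\bar f\equiv\bar f\pmod N$. This is clear in degree one. If it holds for $f$, then $\alpha\bar f\cdot x_i=\bar fx_i$, because $x_i\in D$. Hence $\alpha(\bar fx_i)\equiv\alpha\bar f\cdot x_i=\bar fx_i$. $\square$

For $a,m,b\in A$ write
$$T(a,m,b)=(am)\cdot\alpha b=\alpha a\cdot(mb).$$
If $a=\bar f$, $b=\bar g$ and $m\in D$, Lemma 3.2 applied to these two expressions gives
$$T(a,m,b)=T(\alpha a,m,b)=T(a,m,\alpha b)=T(\alpha a,m,\alpha b). \tag{3.1}$$

For $m\in D$ define a linear map $S_m:P\otimes P\to A$ as follows, where $f,g\in P^+$:
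$$\begin{aligned}
S_m(f\otimes g)&=T(\bar f,m,\bar g),& S_m(f\otimes1)&=\bar f\cdot\alpha m,\\
S_m(1\otimes g)&=\alpha m\cdot\bar g,& S_m(1\otimes 1)&=\alpha^2m .
\end{aligned}$$
It depends linearly on $m$. Let $\delta:P\to P\otimes P$ be the algebra homomorphism with $\delta t_i=t_i\otimes1-1\otimes t_i$.

**Proposition 3.3.** Let $m\in D$.

1. $S_{[x_i,m]}(F)=S_{\alpha m}(F\cdot\delta t_i)$ for all $F\in P\otimes P$.
2. If $c\in D$ and $[x_i,c]=0$, then $[\alpha^4c,S_m(F)]=S_{[\alpha^2c,m]}(F)$ for all $F\in\Bbbk[t_i]\otimes\Bbbk[t_i]$.

The point is that the powers of $\alpha$ do not depend on the degree of $F$.

*Proof.* Write $x=x_i$, $a=\bar f$ and $b=\bar g$, with $f,g\in P^+$.

(1) For $F=f\otimes g$, (H) gives
$$\begin{aligned}
T(\alpha a,xm,\alpha b)&=((ax)\cdot\alpha m)\,\alpha^2b=T(ax,\alpha m,\alpha b),\\
T(\alpha a,mx,\alpha b)&=\alpha^2a\,(\alpha m\cdot(xb))=T(\alpha a,\alpha m,xb).
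\end{aligned}$$
Subtract, and apply (3.1) to $[x,m]\in D$ and to $\alpha m\in D$. This yields
$$T(a,[x,m],b)=T(ax,\alpha m,b)-T(a,\alpha m,xb),$$
which is the claim by Lemma 3.1.

For $F=f\otimes1$, $1\otimes g$ and $1\otimes1$, use Lemma 3.2 and (H):
$$\begin{aligned}
a\cdot\alpha[x,m]&=\alpha a\cdot[x,\alpha m]=(ax)\,\alpha^2m-T(a,\alpha m,x),\\
\alpha[x,m]\cdot b&=[x,\alpha m]\cdot\alpha b=T(x,\alpha m,b)-\alpha^2m\,(xb),\\
\alpha^2[x,m]&=x\cdot\alpha^2m-\alpha^2m\cdot x .
\end{aligned}$$

(2) By (1), $S_{\alpha c}$ vanishes on all multiples of $\delta t_i$. In particular it vanishes on $t_i^n\otimes1-1\otimes t_i^n$. So $e=\alpha^2c$ commutes with every $\overline{t_i^n}$. Replacing $c$ by $\alpha c$ shows that $\alpha e$ does too.

Now take $f,g\in t_i\Bbbk[t_i]$, so that $e$ and $\alpha e$ commute with $a$ and $b$. Then
$$\begin{aligned}
\alpha^2e\cdot T(a,m,b)&=(\alpha e\cdot(am))\,\alpha^2b=((ea)\cdot\alpha m)\,\alpha^2b=((ae)\cdot\alpha m)\,\alpha^2b=T(\alpha a,em,\alpha b),\\
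T(a,m,b)\cdot\alpha^2e&=\alpha^2a\,((mb)\cdot\alpha e)=\alpha^2a\,(\alpha m\cdot(be))=\alpha^2a\,(\alpha m\cdot(eb))=T(\alpha a,me,\alpha b).
\end{aligned}$$
Subtracting and using (3.1) settles the case $F=f\otimes g$.

For $F=f\otimes 1$ we have
$$\begin{aligned}
\alpha^2e\,(a\cdot\alpha m)&=(\alpha e\cdot a)\,\alpha^2m=(a\cdot\alpha e)\,\alpha^2m=\alpha a\,(\alpha e\cdot\alpha m),\\
(a\cdot\alpha m)\,\alpha^2e&=\alpha a\,(\alpha m\cdot\alpha e).
\end{aligned}$$
The difference is $\alpha a\cdot\alpha[e,m]=a\cdot\alpha[e,m]$, as required. The case $1\otimes g$ is the mirror image. The case $1\otimes1$ is multiplicativity of $L$. $\square$

Put $\theta(f,m)=S_m(\delta f)$ for $f\in P$ and $m\in D$. Then
$$\theta(1,m)=\alpha^2m,\qquad \theta(f,[x_i,m])=\theta(ft_i,\alpha m), \tag{3.2}$$
and
$$[\alpha^4c,\theta(f,m)]=\theta(f,[\alpha^2c,m])\quad\text{if } c\in D,\ [x_i,c]=0,\ f\in\Bbbk[t_i]. \tag{3.3}$$

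## 4. A supply of Hom-associative algebras

Let $\sigma$ be an endomorphism of an associative algebra. The product $(a,b)\mapsto\sigma(ab)$ and the map $\alpha=\sigma$ define a multiplicative Hom-associative algebra, called the *Yau twist* [Y2].

Let $E_n$ be the commutative algebra with basis $1,\varepsilon_0,\dots,\varepsilon_n$, where the $\varepsilon_j$ are orthogonal idempotents. Put $\varepsilon_j=0$ for $j>n$. The assignments $1\mapsto1$ and $\varepsilon_j\mapsto\varepsilon_{j+1}$ define an endomorphism $\sigma$ of $E_n$.

For an associative algebra $R$, let $R^{(n)}$ be the Yau twist of $R\otimes E_n$ by $\mathrm{id}\otimes\sigma$. This construction is functorial in $R$. Its commutators are
$$\begin{aligned}
[r\otimes1,r'\otimes1]&=[r,r']\otimes1,\\
[r\otimes1,r'\otimes\varepsilon_j]&=[r,r']\otimes\varepsilon_{j+1},\\
[r\otimes\varepsilon_i,r'\otimes\varepsilon_j]&=\delta_{ij}\,[r,r']\otimes\varepsilon_{j+1}.
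\end{aligned} \tag{4.1}$$
Suppose the setting of Section 3 holds in $R^{(n)}$, with $x_i=r_i\otimes1$ and $m=r\otimes\varepsilon_j$. The definitions then give
$$\theta(f,m)=f(\operatorname{ad}r_1,\operatorname{ad}r_2,\dots)(r)\otimes\varepsilon_{j+2}. \tag{4.2}$$

For a vector space $W$, put $R_W=\operatorname{End}(W\oplus\Bbbk)$. Regard $X\in\operatorname{End}W$ as an element of $R_W$ that vanishes on $\Bbbk$. Regard $w\in W$ as the operator that kills $W$ and sends $1$ to $w$. Then in $R_W$,
$$[X,w]=X(w),\qquad [w,w']=0 . \tag{4.3}$$

## 5. Proof of Theorem B

### Machines

A *two-counter machine* $\mathcal M$ has a finite set $Q$ of states, including a halting state $h$. Every state $p\neq h$ carries one instruction of one of two kinds, where $i\in\{1,2\}$:

* $\mathrm{Inc}(i,p')$: add $1$ to counter $i$ and go to $p'$.
* $\mathrm{Dec}(i,p',p'')$: if counter $i$ is positive, subtract $1$ from it and go to $p'$; otherwise go to $p''$.

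A configuration is a triple $(p;a,b)\in Q\times\mathbb N^2$, where $\mathbb N=\{0,1,\dots\}$.

We use Minsky's theorem [Mi, Chapter 14]: *there is a two-counter machine for which the set of configurations that lead to $h$ is not recursive.* By prefixing increments, it follows that one cannot decide, given $\mathcal M$ and $p$, whether $\mathcal M$ halts from $(p;0,0)$.

### The algebra of a machine

Let $\mathfrak g$ be the Lie algebra with basis $z,y_1,y_2,x_1,x_2$ whose only nonzero brackets of basis elements are $[z,y_i]=-[y_i,z]=x_i$. Let
$$G=\{\hat p:p\in Q\}\cup\{\hat c_1,\hat c_2\}.$$
Let $\mathcal F$ be the free product of the ordinary enveloping algebra of $\mathfrak g$ with the free associative algebra on $G$. The classical PBW theorem gives a computable normal form in $\mathcal F$.

Define finite-dimensional subspaces of $\mathcal F$ by
$$V_0=\operatorname{span}G,\qquad V_{j+1}=V_j+[\mathfrak g+V_j,V_j].$$
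By (4.1),
$$\tilde L=(\mathfrak g\otimes1)\oplus\bigoplus_{j=0}^8V_j\otimes\varepsilon_j$$
is a finite-dimensional multiplicative Hom-Lie subalgebra of $(\mathcal F^{(8)})^-$. It satisfies $\alpha^9=\alpha^{10}$. For $k\ge3$, the $k$-th term of its lower central series lies in $\bigoplus_{j\ge k-2}V_j\otimes\varepsilon_j$. So $\tilde L$ is nilpotent of class at most $10$.

Identify $\mathfrak g$ with $\mathfrak g\otimes1$, and define elements of $\alpha[\tilde L,\tilde L]$ by
$$p=\alpha[z,\hat p\otimes\varepsilon_0]\quad(p\in Q),\qquad c_i=\alpha[z,\hat c_i\otimes\varepsilon_0]\quad(i=1,2).$$
Let $L_{\mathcal M}$ be the quotient of $\tilde L$ by the ideal generated by the following relations:

* **(R0)** $h=0$ and $[c_1,x_2]=[c_2,x_1]=[c_1,c_2]=0$.
* **(R1)** $\alpha p=[x_i,p']$, whenever $p$ carries $\mathrm{Inc}(i,p')$.
* **(R2)** $[x_i,p]=\alpha p'$ and $[c_i,p-p'']=0$, whenever $p$ carries $\mathrm{Dec}(i,p',p'')$.

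Structure constants of $L_{\mathcal M}$ in the prime field can be computed from $\mathcal M$ by linear algebra.

Let $L_{\mathcal M}\to A^-$ be any morphism. Its image is multiplicative. The images of $x_1,x_2$ commute, are $\alpha$-fixed, and lie in $D$ because $x_i=\alpha[z,y_i]$. So Section 3 applies with $r=2$. For $w\in A$ and a configuration $(p;a,b)$, put
$$\Phi(w)=[\alpha^5c_1,[\alpha^4c_2,w]],\qquad Z(p;a,b)=\Phi\big(\theta(t_1^at_2^b,\alpha^2p)\big).$$
Thus $Z(p;a,b)$ is the value in $A$ of an explicit expression in elements of $L_{\mathcal M}$. The expression is computable from the configuration.

**Proposition 5.1.**

1. If $\mathcal M$ halts from $(p;a,b)$, then $Z(p;a,b)=0$ for every morphism $L_{\mathcal M}\to A^-$.
2. There is a morphism $L_{\mathcal M}\to A^-$, with $A$ multiplicative, such that $Z(p;a,b)\ne0$ whenever $\mathcal M$ does not halt from $(p;a,b)$.

*Proof.* (1) By (R0), $Z$ vanishes on configurations with state $h$. It suffices to show that a step of the machine does not change $Z$.

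For an increment, (R1) and (3.2) give
$$\theta(f,\alpha^2p)=\theta(f,[x_i,\alpha p'])=\theta(ft_i,\alpha^2p').$$
For a decrement of a positive counter, (R2) and (3.2) give
$$\theta(ft_i,\alpha^2p)=\theta(f,[x_i,\alpha p])=\theta(f,\alpha^2p').$$

Finally, suppose that $p$ carries $\mathrm{Dec}(i,p',p'')$ and that counter $i$ is zero. Then $f=t_1^at_2^b$ lies in $\Bbbk[t_{3-i}]$, and $c_i$ commutes with $x_{3-i}$. By (3.3) and (R2), the element $w=\theta(f,\alpha^2(p-p''))$ satisfies
$$[\alpha^4c_i,w]=\theta(f,\alpha^2[c_i,p-p''])=0 .$$
Since $[\alpha^4c_1,\alpha^4c_2]=0$, the Hom-Jacobi identity in $A^-$ gives
$$\Phi(w)=[\alpha^5c_1,[\alpha^4c_2,w]]=[\alpha^5c_2,[\alpha^4c_1,w]].$$
So $\Phi(w)=0$ for either value of $i$.

(2) Let $I=\mathbb N\cup\{*\}$. On functions $\varphi:I\to\Bbbk$ define operators $X$ and $C$ by
$$(X\varphi)(a)=\varphi(a+1),\quad (X\varphi)(*)=0,\qquad (C\varphi)(a)=0,\quad(C\varphi)(*)=\varphi(0),$$
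where $a\in\mathbb N$. Let $W$ be the space of all functions $I\times I\to\Bbbk$. Let $X_i$ and $C_i$ act as $X$ and $C$ in the $i$-th variable. Operators with different indices commute.

For $p\in Q$ define $\varphi_p\in W$ by setting $\varphi_p(a,b)=1$ if $a,b\in\mathbb N$ and $\mathcal M$ runs forever from $(p;a,b)$, and $\varphi_p(a,b)=0$ otherwise. Then $\varphi_h=0$. A non-final configuration runs forever exactly when its successor does. Therefore
$$\begin{aligned}
&\varphi_p=X_i\varphi_{p'}&&\text{if $p$ carries }\mathrm{Inc}(i,p'),\\
&X_i\varphi_p=\varphi_{p'},\quad C_i(\varphi_p-\varphi_{p''})=0&&\text{if $p$ carries }\mathrm{Dec}(i,p',p'').
\end{aligned} \tag{5.1}$$

Let $\mathcal W=\Bbbk\langle\partial,\xi\rangle/(\partial\xi-\xi\partial-1)$ be the Weyl algebra, and put $R=R_W\otimes\mathcal W$. The assignments
$$z\mapsto1\otimes\partial,\quad x_i\mapsto X_i\otimes1,\quad y_i\mapsto X_i\otimes\xi,\quad \hat p\mapsto\varphi_p\otimes\xi,\quad\hat c_i\mapsto C_i\otimes\xi$$
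respect the relations of $\mathfrak g$. So they define a homomorphism $\mathcal F\to R$, and hence a morphism $\tilde L\to(R^{(8)})^-$. Identifying $R_W$ with $R_W\otimes1\subset R$, this morphism sends
$$x_i\mapsto X_i\otimes1,\qquad p\mapsto\varphi_p\otimes\varepsilon_2,\qquad c_i\mapsto C_i\otimes\varepsilon_2 .$$
By (4.1), (4.3) and (5.1), the images satisfy (R0)–(R2). So the morphism factors through $L_{\mathcal M}$.

In $R^{(8)}$, formula (4.2) gives $\theta(t_1^at_2^b,\alpha^2p)=X_1^aX_2^b\varphi_p\otimes\varepsilon_6$. Also $\alpha^4c_2=C_2\otimes\varepsilon_6$ and $\alpha^5c_1=C_1\otimes\varepsilon_7$. Hence
$$Z(p;a,b)=C_1C_2X_1^aX_2^b\varphi_p\otimes\varepsilon_8 .$$
The function $C_1C_2X_1^aX_2^b\varphi_p$ takes the value $\varphi_p(a,b)$ at $(*,*)$. This value is $1$ if the machine does not halt. $\square$

### Conclusion of the proof

The functors $U$ and $U_m$ are defined by multilinear relations, so they commute with extension of scalars. We may therefore work over the prime field.

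*Part (2).* Take Minsky's machine $\mathcal M$, and let $L$ be the image of $L_{\mathcal M}$ in $U_m(L_{\mathcal M})$. This algebra is finite-dimensional, nilpotent and m-special. The morphism of Proposition 5.1(2) factors through it. So in both $U(L)$ and $U_m(L)$, the expression $Z(p;a,b)$ vanishes exactly when $\mathcal M$ halts from $(p;a,b)$. Both word problems are therefore unsolvable.

*Part (1).* Let $\mathcal C$ be the class of finite-dimensional multiplicative Hom-Lie algebras of nilpotency class at most $10$ with $\alpha^9=\alpha^{10}$. It is closed under quotients and contains every $L_{\mathcal M}$.

Suppose that speciality is decidable in $\mathcal C$. We show that $K=\ker(L\to U(L))$ can then be computed for each $L\in\mathcal C$.

Enumerating the consequences of the defining relations of $U(L)$ enumerates the elements $k_1,k_2,\dots$ of $K$. Let $K_n\subseteq K$ be the ideal generated by $k_1,\dots,k_n$. The algebra $L/K$ is special. Conversely, if $L/K_n$ is special, then $K\subseteq K_n$ by the universal property of $U(L)$. Thus $L/K_n$ is special exactly when $K_n=K$. This happens for some $n$, because $L$ is finite-dimensional. Testing $n=1,2,\dots$ in turn therefore finds $K$.

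By (3.2), $Z(p;0,0)$ is the image of the element
$$\zeta=[\alpha^5c_1,[\alpha^4c_2,\alpha^4p]]\in L_{\mathcal M}.$$
By Proposition 5.1, $\zeta\in K$ if and only if $\mathcal M$ halts from $(p;0,0)$. We could therefore decide halting, a contradiction.

The same argument with $U_m$ in place of $U$ treats m-speciality. $\square$

## 6. Proof of Theorem C

Let $W=\Bbbk[\xi]$, and let $W_{\le j}$ be the space of polynomials of degree at most $j$. The operators $u=d/d\xi$, $v=\xi$ and $z=\mathrm{id}_W$ span a Heisenberg Lie algebra $\mathfrak h\subset R_W$, with $[u,v]=z$. By (4.1) and (4.3),
$$L=(\mathfrak h\otimes1)\oplus\bigoplus_{j=0}^5W_{\le j}\otimes\varepsilon_j$$
is a nilpotent subalgebra of $(R_W^{(5)})^-$. It is m-special and has dimension $3+21=24$.

Let $w_j=\xi^0\otimes\varepsilon_j$. Then $[z,w_j]=\alpha w_j=w_{j+1}$ and $w_5\ne0$. We show that every morphism $L\to A^-$ with $\dim A<\infty$ kills $w_5$. We use the same letters for the images.

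Apply Lemma 3.1 to the $\alpha$-fixed elements $u,v,z$. The quotient of the free nonunital associative algebra by the kernel of $f\mapsto\bar f$ is a finite-dimensional associative algebra. In it, $z=uv-vu$ commutes with $u$ and $v$. So $z^k=[u,vz^{k-1}]$ for every $k\geq1$. All these powers have trace zero in the regular representation of the unital hull. Since the characteristic is zero, $z$ is nilpotent in this algebra.

Now apply the rest of Section 3 with $r=1$ and $x_1=z=\alpha[u,v]\in D$. We have just shown that there is $n$ with $\overline{t_1^k}=0$ for all $k\ge n$.

The element $w_2=\alpha[z,w_0]$ lies in $D$, and $[z,w_2]=\alpha w_2=w_3$. So Proposition 3.3(1) gives $S_{w_3}(F)=S_{w_3}(F\cdot\delta t_1)$ for every $F$. Iterating,
$$w_5=\alpha^2w_3=S_{w_3}(1\otimes1)=S_{w_3}\big((t_1\otimes1-1\otimes t_1)^{2n}\big)=0 .$$
The last equality holds because each monomial in the expansion has degree at least $n$ in one of the two tensor factors. $\square$

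## 7. Proof of Theorem D

We use the classical Ado theorem: a finite-dimensional Lie algebra in characteristic zero has a faithful finite-dimensional representation. A standard argument makes it equivariant.

**Lemma 7.1.** A finite-dimensional regular Hom-Lie algebra $\mathfrak g$ in characteristic zero embeds in a finite-dimensional regular Hom-associative algebra.

*Proof.* The bracket $\alpha^{-1}[x,y]$ defines a Lie algebra $\mathfrak g_0$, and $\alpha$ is an automorphism of it. Let $\mathcal U$ be the ordinary enveloping algebra of $\mathfrak g_0$. Choose a faithful finite-dimensional representation of $\operatorname{Der}(\mathfrak g_0)\ltimes\mathfrak g_0$, and let $J_0\subset\mathcal U$ be the kernel of the resulting representation of $\mathcal U$.

The ideal $J_0$ has finite codimension and meets $\mathfrak g_0$ trivially. It is stable under $\operatorname{Der}(\mathfrak g_0)$, because derivations act in the representation by commutators.

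Over the algebraic closure, $\operatorname{Aut}(\mathfrak g_0)$ is an algebraic group with Lie algebra $\operatorname{Der}(\mathfrak g_0)$. It acts rationally on each term of the PBW filtration. In characteristic zero, its identity component therefore preserves $J_0$. This component contains $\alpha^e$ for some $e\ge1$.

Hence $J=\bigcap_{i=0}^{e-1}\alpha^iJ_0$ is an $\alpha$-stable ideal of finite codimension with $J\cap\mathfrak g_0=0$. The Yau twist of $\mathcal U/J$ by $\alpha$ is the required algebra. $\square$

*Proof of Theorem D.* We have $L=\mathfrak g\oplus K$, where $\mathfrak g=\alpha L=\alpha^2L$ is a regular subalgebra and $K=\ker\alpha$ is an ideal. Lemma 2.2 gives (1)⇒(2), and (3)⇒(1) is trivial.

Assume (2). The Hom-Jacobi identity gives
$$[\mathfrak g,[K,K]]=0,\qquad[\alpha x,[y,k]]=[\alpha y,[x,k]]\quad(x,y\in\mathfrak g,\ k\in K). \tag{7.1}$$
Let $K_1=\{k\in K:[\mathfrak g,[\mathfrak g,k]]=0\}$. By (2) and (7.1), it contains $[\mathfrak g,K]$ and $[K,K]$. Choose a vector space complement $K_0$ to $K_1$ in $K$.

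Let $B\supseteq\mathfrak g$ be given by Lemma 7.1, and choose a linear projection $\rho:B\to\mathfrak g$. For $a\in B$ put $a'=\rho(a)$ and $a''=\alpha\rho\alpha^{-1}(a)$. Then $(\alpha a)''=\alpha(a')$, and $x'=x''=x$ for $x\in\mathfrak g$.

Put $M=K\oplus(\mathfrak g\otimes K_0)$ and $A=B\oplus M$. Extend $\alpha$ from $B$ by $\alpha M=0$. For $a\in B$ and $x\in\mathfrak g$, extend the product by
$$\begin{aligned}
&ak=\tfrac12[a',k]+a'\otimes k,\qquad ka=-\tfrac12[a',k]+a'\otimes k&&(k\in K_0),\\
&ak=-ka=\tfrac12[a'',k]&&(k\in K_1),\\
&a(x\otimes k)=(x\otimes k)a=-\tfrac14[a'',[x,k]]&&(k\in K_0),\\
&kl=\tfrac12[k,l]&&(k,l\in K).
\end{aligned}$$
Products of $\mathfrak g\otimes K_0$ with $M$, in either order, are zero. Then $A$ is finite-dimensional. It is multiplicative because $M$ is an ideal killed by $\alpha$. Its commutator restricts to the given bracket on $L=\mathfrak g\oplus K$.

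Since $\alpha M=0$, identity (H) reduces to
$$B(MM)=(MM)B=0,\qquad a(bm)=0=(mb)a,\qquad\alpha a\cdot(mb)=(am)\cdot\alpha b$$
for $a,b\in B$ and $m\in M$. The first condition follows from (7.1).

If $m\in K_1$ or $m\in\mathfrak g\otimes K_0$, any two successive multiplications by elements of $B$ kill $m$. This follows from the definition of $K_1$ and from (2).

If $m=k\in K_0$, then
$$a(bk)=(kb)a=\tfrac14[a'',[b',k]]-\tfrac14[a'',[b',k]]=0,$$
and
$$\alpha a\cdot(kb)=-\tfrac12[\alpha(a'),[b',k]],\qquad(ak)\cdot\alpha b=-\tfrac12[\alpha(b'),[a',k]].$$
The last two expressions agree by (7.1). So $A$ is Hom-associative, which proves (3). $\square$

## 8. Proof of Theorem E

Let $L$ be the free multiplicative Hom-Lie algebra on a set $Y$. Consider nonassociative words, or *trees*, in letters $y_i$ with $y\in Y$ and $i\in\mathbb Z$. Define
$$s(y_i)=i,\qquad s((u,v))=\min(s(u),s(v))-1 .$$
Order the trees totally so that $s(u)<s(v)$ implies $u<v$. In particular, $(u,v)<v$.

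A tree is *Hall* if it is a letter, or if it has the form $(u,v)$ where $u<v$ are Hall trees and either $u$ is a letter or $u=(a,b)$ with $b\ge v$. The iterated commutators $[w]$ of the Hall trees are linearly independent in the free associative algebra on the $y_i$ [R, Theorem 4.9].

For a tree $w$ and an integer $n\le s(w)$, define $e_n(w)\in L$ by
$$e_n(y_i)=\alpha^{i-n}y,\qquad e_n((u,v))=[e_{n+1}(u),e_{n+1}(v)].$$
Multiplicativity gives $\alpha e_n(w)=e_{n-1}(w)$. Shifting all indices of $w$ together with $n$ does not change $e_n(w)$. So the span of the $e_0(w)$ with $s(w)\ge0$ is a subalgebra containing $Y$, and it equals $L$. We prove that

> the elements $e_0(w)$, with $w$ Hall and $s(w)\ge0$, form a basis of $L$.

*Spanning.* We follow the classical rewriting argument [R], and check that each use of the Jacobi identity is permitted. It suffices to prove the following claim, for all $n$.

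*If $u,v$ are Hall and $s(u),s(v)\ge n+1$, then $e_n((u,v))$ is a linear combination of elements $e_n(w)$, where $w=(w',w'')$ is Hall, has the same multiset of letters as $(u,v)$, and satisfies $s(w)\ge n$ and $w''\le\max(u,v)$.*

Induct on the number of letters, and then on $\max(u,v)$. The latter takes finitely many values for a given multiset of letters.

Since the bracket is alternating, we may assume $u<v$. If $(u,v)$ is Hall, there is nothing to prove. Otherwise $u=(a,b)$ with $a<b<v$. By the choice of order,
$$s(v)\ge s(b)\ge s(a)=s(u)+1\ge n+2 .$$
So $e_{n+2}$ is defined on $a$, $b$ and $v$. The Hom-Jacobi identity for these three elements reads
$$e_n(((a,b),v))=e_n(((a,v),b))+e_n((a,(b,v))).$$
By the first induction, $e_{n+1}((a,v))$ and $e_{n+1}((b,v))$ expand in Hall trees $w$ with $s(w)\ge n+1$ and $w<w''\le v$. The resulting pairs $(w,b)$ and $(a,w)$ have maximum less than $v$. The second induction finishes the claim.

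*Independence and embedding.* Let $A$ be the Yau twist of the free associative algebra on the $y_i$ by the automorphism $\sigma:y_i\mapsto y_{i+1}$. By induction on $w$, the morphism $L\to A^-$ with $y\mapsto y_0$ sends $e_n(w)$ to $\sigma^{-n}[w]$. It therefore sends our spanning family to a linearly independent family. So that family is a basis, and the morphism is injective. $\square$
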